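\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{axiom}{Axiom}

\newcommand{\1}{\mathbf 1}
\newcommand{\0}{\mathbf 0}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{\textbf{Utility-Level-Dependent Ambiguity: A Direct Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A decision maker may weight the same event differently at different levels of
welfare. \citet{Ozbek2026} axiomatizes such behavior by a unique continuous
family of capacities, one for each interior certainty equivalent. His proof
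applies a mixture-space representation theorem on every rank cone and then
glues the resulting linear functionals together. This note proves the same
theorem without either stage. Each event weight is defined by one fair bet, and
a single identity between two mixtures extends the representation from bets to
all acts. No representation or separation theorem is used. The argument also
shows that continuity of the family is implied by the other requirements placed
on it.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Laboratory subjects do not display one fixed degree of ambiguity aversion:
it changes as they become better off \citep{BaillonPlacido2019}. Choquet
expected utility \citep{Schmeidler1989} assigns each event a single weight, so
it leaves no room for that weight to respond to the level of utility.
\citet{Ozbek2026} removes this restriction. In his model there is a capacity
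$\nu_v$ for every level $v\in(0,1)$, and the value of an act $x$ solves
$C_{\nu_v}(x)=v$, where $C$ denotes the Choquet integral. His main theorem
characterizes the model by five axioms, of which the central one is betweenness
for comonotonic acts.

The original proof reaches the capacity indirectly. It invokes the
representation theorem of \citet{Payro2025} to obtain a hyperplane for each
level and each ranking of the states. It then orients these hyperplanes, shows
that their coefficients are probabilities, and checks that different rankings
agree on the weight of an event. Only at that point can $\nu_v$ be defined.

This note defines $\nu_v$ first. The weight $\nu_v(A)$ is a price per unit at
which a small bet on $A$, taken from the sure position $v$, is a matter of
indifference. No ranking enters this definition, so there is nothing to glue.
Every act is an average of indicators of nested events, and the same average of
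the corresponding fair bets is again indifferent to $v$. Two applications of
betweenness then show that $x$ and the number $C_{\nu_v}(x)$ lie on the same
side of $v$. The rest of the theorem is read off from this fact. The only
analytic input is that intervals are connected.

Section~\ref{sec:framework} fixes notation, and
Section~\ref{sec:representation} presents the axioms and the theorem.
Section~\ref{sec:implications} records two by-products.
Section~\ref{sec:related} compares the argument with earlier work and
identifies the borrowed ideas, and Section~\ref{sec:conclusion} concludes.
Complete proofs appear in the appendices.

\section{Framework}
\label{sec:framework}

The setting is that of \citet{Ozbek2026}. The states are $S=\{1,\ldots,n\}$,
$n\geq2$, and an act is a utility vector in $X:=[0,1]^S$. Write $\1_A$ for the
indicator of $A\subseteq S$, put $\1:=\1_S$ and $\0:=\1_\varnothing$, and let
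$X^*:=X\setminus\{\0,\1\}$. The primitive is a relation $\succeq$ on $X$, with
strict part $\succ$ and indifference $\sim$. The sign function $\sgn$ takes
values in $\{-1,0,1\}$.

Call $x$ and $y$ \emph{comonotonic} when $(x_s-x_t)(y_s-y_t)\geq0$ for all
$s,t$. This holds exactly when both lie in one of the closed convex \emph{rank
cones}
\[
    K_\sigma:=\{x\in X:x_{\sigma(1)}\leq\cdots\leq x_{\sigma(n)}\},
\]
where $\sigma$ is a permutation of $S$; to find $\sigma$, sort the states by
$x+y$. A constant act is comonotonic with every act.

\begin{definition}
A function $\nu:2^S\to[0,1]$ is \emph{normalized} if $\nu(\varnothing)=0$ and
$\nu(S)=1$. It is a \emph{capacity} if also $\nu(A)\leq\nu(B)$ whenever
$A\subseteq B$.
\end{definition}

Let $x\in K_\sigma$. For $i=1,\ldots,n+1$ put
$A_i:=\{\sigma(j):i\leq j\leq n\}$ and $a_i:=x_{\sigma(i)}-x_{\sigma(i-1)}$,
with the conventions $x_{\sigma(0)}:=0$ and $x_{\sigma(n+1)}:=1$. The $a_i$
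are nonnegative and sum to one. The act $x$ and its \emph{Choquet integral}
with respect to a normalized $\nu$ are averages with these same weights:
\begin{equation}
    x=\sum_{i=1}^{n+1}a_i\1_{A_i},
    \qquad
    C_\nu(x):=\sum_{i=1}^{n+1}a_i\nu(A_i)
    =\int_0^1\nu(\{s:x_s>t\})\,dt.
    \label{eq:layers}
\end{equation}
The integral shows that $C_\nu$ does not depend on how ties are broken, that
it takes values in $[0,1]$, that $C_\nu(c\1)=c$, and that $C_\nu$ is monotone
when $\nu$ is a capacity. The sum shows that $C_\nu$ is affine on each rank
cone. Hence it is continuous on $X$ and affine along the segment between any
two comonotonic acts.

For $v\in(0,1)$, $A\subseteq S$, and $r\in[0,1]$, define the \emph{bet on $A$
at price $r$} by
\[
    b_v(A,r):=v\1+\eps_v(\1_A-r\1),
    \qquad
    \eps_v:=v(1-v).
\]
The stake $\eps_v$ is continuous in $v$ and keeps every coordinate in $(0,1)$,
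so $b_v(A,r)\in X^*$. By \eqref{eq:layers}, every normalized $\nu$ satisfies
\begin{equation}
    C_\nu\bigl(b_v(A,r)\bigr)-v=\eps_v\bigl(\nu(A)-r\bigr).
    \label{eq:bet}
\end{equation}

\section{Representation}
\label{sec:representation}

The following axioms, definition, and theorem are those of
\citet[Section~3]{Ozbek2026}.

\begin{axiom}[Continuous weak order]
\label{ax:order}
$\succeq$ is a complete, transitive relation whose upper and lower contour
sets are all closed.
\end{axiom}

\begin{axiom}[Statewise monotonicity]
\label{ax:mono}
$x\succeq y$ whenever $x\geq y$ coordinatewise.
\end{axiom}

\begin{axiom}[Strict ordering of constant acts]
\label{ax:const}
$c\1\succ d\1$ whenever $1\geq c>d\geq0$.
\end{axiom}

\begin{axiom}[Comonotonic mixture-betweenness]
\label{ax:between}
Let $z=\lambda x+(1-\lambda)y$, with $x,y$ comonotonic and $0<\lambda<1$. Then
$x\succ y$ implies $x\succ z\succ y$, and $x\sim y$ implies $z\sim x$.
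\end{axiom}

\begin{axiom}[Boundary interiority]
\label{ax:boundary}
Each act in $X^*\cap\partial X$ is indifferent to $v\1$ for some $v\in(0,1)$.
\end{axiom}

\begin{definition}
\label{def:admissible}
Call $\{\nu_v\}_{v\in(0,1)}$ \emph{admissible} when
\begin{enumerate}[label=(\alph*),leftmargin=2.5em]
    \item each $\nu_v$ is a capacity;
    \item $v\mapsto\nu_v$ is continuous for the distance
    $\max_{A\subseteq S}|\nu(A)-\mu(A)|$;
    \item each $x\in X^*$ has exactly one \emph{root}, that is, exactly one
    $v\in(0,1)$ with $C_{\nu_v}(x)=v$.
\end{enumerate}
The \emph{root map} of a family satisfying (a) and (c) sends $\0$ to $0$,
$\1$ to $1$, and each $x\in X^*$ to its root.
\end{definition}

Since $C_{\nu_v}(c\1)=c$, a root map always sends $c\1$ to $c$. As usual, a
function $V$ \emph{represents} $\succeq$ if $x\succeq y$ is equivalent to
$V(x)\geq V(y)$.

\begin{theorem}[\citealp{Ozbek2026}]
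\label{thm:main}
For a relation $\succeq$ on $X$, the following are equivalent:
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
    \item Axioms \ref{ax:order}--\ref{ax:boundary} hold.
    \item There is exactly one admissible family $\{\nu_v\}_{v\in(0,1)}$ whose
    root map $V$ represents $\succeq$.
\end{enumerate}
\end{theorem}

Both directions of the proof pass through the \emph{threshold relation}
\begin{equation}
    \sgn\bigl(V(x)-v\bigr)=\sgn\bigl(C_{\nu_v}(x)-v\bigr)
    \qquad\text{for all }x\in X,\ v\in(0,1).
    \tag{T}\label{eq:T}
\end{equation}

\paragraph{Proof sketch.}
Given the axioms, choose $\nu_v(A)$ so that the bet on $A$ at that price is
indifferent to $v\1$. Averaging these bets with the weights in
\eqref{eq:layers} produces an act $y\sim v\1$ such that
\[
    \eps_v\,x+v\1=\eps_v\,C_{\nu_v}(x)\1+y.
\]
After division by $1+\eps_v$, the left side mixes $x$ with an act of value $v$,
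and the right side mixes the constant $C_{\nu_v}(x)\1$ with an act of value
$v$. Comonotonic mixing with an act of value $v$ does not change the comparison
with $v$, so \eqref{eq:T} holds. The remaining properties of $\nu_v$ follow by
evaluating bets. Conversely, given an admissible family, the root is constant
on the segment from $x$ to $V(x)\1$. This yields \eqref{eq:T}, and
\eqref{eq:T} yields the axioms. Appendices \ref{app:auxiliary} and
\ref{app:main} contain the full argument.

\section{Implications of the proof}
\label{sec:implications}

The reverse direction never appeals to continuity in $v$, while the forward
direction delivers it. One requirement of admissibility is therefore redundant.

\begin{corollary}
\label{cor:continuity}
In Definition~\ref{def:admissible}, conditions (a) and (c) imply (b).
\end{corollary}

The proof also isolates the role of the boundary axiom. It is needed to give
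every act in $X^*$ a root, but not to construct the capacities.

\begin{corollary}
\label{cor:boundary}
Under Axioms \ref{ax:order}--\ref{ax:between} alone, exactly one family of
capacities satisfies \eqref{eq:T} with $V$ the certainty equivalent, and this
family is continuous in $v$.
\end{corollary}

\section{Related literature}
\label{sec:related}

\subsection{Implicit and betweenness representations}

The closest work is \citet{Ozbek2026}, which contains the only earlier proof of
Theorem~\ref{thm:main} that we know. It uses ten auxiliary results together
with Theorem~3.1 of \citet{Payro2025}. None of these is invoked here, but three
devices are taken from Ozbek's paper. He uses binary bets to glue the rank
cones and to identify the capacity. The recentered act
$v\1+\eps(x-C_{\nu_v}(x)\1)$ occurs in his analysis of local uncertainty
aversion, once the representation is available. Step~5 below is a condensed
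form of his single-crossing argument. What is new is the observation that the
recentered act is an average of comonotonic fair bets, so that its value is
known \emph{before} any representation has been established. This, with the
mixture identity \eqref{eq:identity}, replaces the construction and gluing of
hyperplanes. The converse is shorter too, since closed contour sets come
directly from \eqref{eq:T} and a single sign equation covers the cases of
betweenness.

Implicit linear representations, and the calibration of a local index by
indifference at a given level, go back to \citet{Dekel1986}.
\citet{ChewEpstein1989}, corrected in \citet{ChewEpsteinWakker1993}, combine
implicit and rank-dependent evaluation under risk. \citet{Conlon1995} and
\citet{Akita2024} give shorter proofs of Dekel's theorem. Akita's separation
argument covers compact convex domains and could replace the appeal to
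\citet{Payro2025} on each rank cone. That route would still produce one
hyperplane per ranking, to be reconciled with the others. The present proof
needs neither the separation nor the reconciliation.

\subsection{Choquet representations}

Recovering a functional from its values on indicators through the
decomposition \eqref{eq:layers} is the classical method of
\citet{Schmeidler1986}. \citet{ChateauneufEichbergerGrant2003} give a
constructive proof of Choquet expected utility with a fixed capacity.
\citet{SantosEtAl2023} show that a monetary risk measure is comonotonic
additive exactly when its acceptance set and the complement of that set are
closed under comonotonic mixtures. Their theorem is a close relative of Step~2
at a single level. It concerns cash-invariant functionals, whereas $V$ here
need not be translation invariant.

\section{Conclusion}
\label{sec:conclusion}

At each level, comonotonic betweenness allows fair bets on nested events to be
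averaged, and the Choquet integral records the price of the average. This
observation gives the level-dependent representation directly, with no detour
through rank-specific probabilities.

\appendix

\section{Auxiliary results for the representation theorem}
\label{app:auxiliary}

Two routine facts are needed. The first is the standard construction of
certainty equivalents.

\begin{lemma}
\label{lem:ce}
Under Axioms \ref{ax:order}--\ref{ax:const}, each $x\in X$ is indifferent to
exactly one constant act $V(x)\1$. The function $V$ is continuous and
represents $\succeq$. If Axiom~\ref{ax:boundary} holds as well, then $0<V(x)<1$
for all $x\in X^*$.
\end{lemma}

\begin{proof}
The closed sets $\{c:x\succeq c\1\}$ and $\{c:c\1\succeq x\}$ cover $[0,1]$ and
contain $0$ and $1$, respectively, so they meet. By transitivity and
Axiom~\ref{ax:const}, the common point $V(x)$ is unique and $V$ represents
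$\succeq$. For $c\in[0,1]$, the sets $\{V\geq c\}$ and $\{V\leq c\}$ are the
contour sets of $c\1$. They are closed, so $V$ is continuous. Finally,
Axiom~\ref{ax:mono} gives $\min_sx_s\leq V(x)\leq\max_sx_s$. This proves the
last claim for interior acts, and Axiom~\ref{ax:boundary} covers the rest of
$X^*$.
\end{proof}

The second rewrites betweenness as one equation.

\begin{lemma}
\label{lem:sign}
If $V$ represents $\succeq$, then Axiom~\ref{ax:between} holds if and only if,
for all comonotonic $x,y$ and all $\lambda\in(0,1)$,
\begin{equation}
    \sgn\bigl(V(\lambda x+(1-\lambda)y)-V(y)\bigr)
    =\sgn\bigl(V(x)-V(y)\bigr).
    \tag{B}\label{eq:B}
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:B} says that the mixture compares with $y$ as $x$ does. The
same equation for $(y,x,1-\lambda)$ says that the mixture compares with $x$ as
$y$ does. Together these statements are Axiom~\ref{ax:between}.
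\end{proof}

\section{Proof of the main representation theorem}
\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Forward implication.} Assume the axioms, and take $V$ from
Lemma~\ref{lem:ce}.

\medskip\noindent
\emph{Step 1: fair prices.}
Fix $v\in(0,1)$ and $A\subseteq S$. Since $b_v(A,0)\geq v\1\geq b_v(A,1)$,
Axiom~\ref{ax:mono} and the intermediate value theorem allow us to choose
$\nu_v(A)\in[0,1]$ with
\begin{equation}
    V\bigl(b_v(A,\nu_v(A))\bigr)=v.
    \label{eq:fair}
\end{equation}
The bets on $\varnothing$ and $S$ are the constants $(v-\eps_vr)\1$ and
$(v+\eps_v(1-r))\1$, so $\nu_v(\varnothing)=0$ and $\nu_v(S)=1$. Thus $\nu_v$
is normalized and $C_{\nu_v}$ is defined.

\medskip\noindent
\emph{Step 2: the threshold relation.}
Let $x\in K_\sigma$, take $a_i$ and $A_i$ as in \eqref{eq:layers}, and put
$c:=C_{\nu_v}(x)\in[0,1]$. The set $\{z\in K_\sigma:V(z)=v\}$ is convex by
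Axiom~\ref{ax:between}, and it contains each $b_v(A_i,\nu_v(A_i))$. It
therefore contains
\[
    y:=\sum_{i=1}^{n+1}a_i\,b_v\bigl(A_i,\nu_v(A_i)\bigr)
    =v\1+\eps_v(x-c\1).
\]
With $\lambda:=\eps_v/(1+\eps_v)$, this equality rearranges to
\begin{equation}
    \lambda x+(1-\lambda)v\1=\lambda c\1+(1-\lambda)y.
    \label{eq:identity}
\end{equation}
Call this act $z$. The pairs $(x,v\1)$ and $(c\1,y)$ are comonotonic because
each contains a constant, and $V(v\1)=V(y)=v$. Applying \eqref{eq:B} to each
pair gives
\[
    \sgn\bigl(V(x)-v\bigr)=\sgn\bigl(V(z)-v\bigr)=\sgn(c-v),
\]
which is \eqref{eq:T}.

\medskip\noindent
\emph{Step 3: admissibility.}
For a bet, \eqref{eq:T} and \eqref{eq:bet} give
\begin{equation}
    \sgn\bigl(V(b_v(A,r))-v\bigr)=\sgn\bigl(\nu_v(A)-r\bigr),
    \qquad r\in[0,1].
    \label{eq:price}
\end{equation}

(a) Let $A\subseteq B$ and $r=\nu_v(A)$. Then
$b_v(B,r)\geq b_v(A,r)\sim v\1$, so Axiom~\ref{ax:mono} and \eqref{eq:price}
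give $\nu_v(B)\geq r$.

(b) The map $v\mapsto V(b_v(A,r))-v$ is continuous. By \eqref{eq:price}, the
sets $\{v:\nu_v(A)>r\}$ and $\{v:\nu_v(A)<r\}$ are therefore open for every
$r\in[0,1]$. So $v\mapsto\nu_v(A)$ is continuous for each of the finitely many
events $A$.

(c) For $x\in X^*$ we have $V(x)\in(0,1)$, and by \eqref{eq:T} a level $v$ is a
root of $x$ exactly when $v=V(x)$.

Hence the family is admissible and $V$ is its root map.

\medskip\noindent
\emph{Step 4: uniqueness.}
Suppose that $\{\mu_v\}$ satisfies (a) and (c) and that its root map $W$
represents $\succeq$. From $x\sim V(x)\1$ we get $W(x)=W(V(x)\1)=V(x)$. By
\eqref{eq:fair}, $v$ is then the root of $b_v(A,\nu_v(A))$ under $\{\mu_v\}$,
and \eqref{eq:bet} gives $\mu_v(A)=\nu_v(A)$.

\bigskip\noindent
\emph{Reverse implication.} Let $\{\nu_v\}$ satisfy (a) and (c), and let its
root map $V$ represent $\succeq$.

\medskip\noindent
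\emph{Step 5: the threshold relation.}
If $x\in\{\0,\1\}$ or $v=V(x)$, then $C_{\nu_v}(x)=V(x)$ and \eqref{eq:T}
holds. Otherwise put $w:=V(x)\in(0,1)$ and $x^t:=tx+(1-t)w\1$ for $t\in[0,1]$.
Comonotonic affinity gives $C_{\nu_w}(x^t)=w$, so $x^t$ lies in $X^*$ and its
only root is $w\neq v$. The affine function $t\mapsto C_{\nu_v}(x^t)-v$
therefore has no zero in $[0,1]$. Its values at $t=0$ and $t=1$, namely $w-v$
and $C_{\nu_v}(x)-v$, must have the same sign.

\medskip\noindent
\emph{Step 6: the axioms.}
Axioms \ref{ax:const} and \ref{ax:boundary} hold because $V(c\1)=c$ and
$V(X^*)\subseteq(0,1)$. In particular, $\0$ is the unique worst act and $\1$ is
the unique best act.

For Axiom~\ref{ax:order}, completeness and transitivity come from $V$. The
contour sets of $\0$ and $\1$ are singletons or all of $X$. By \eqref{eq:T},
those of an act of value $v\in(0,1)$ are the closed sets
$\{C_{\nu_v}\geq v\}$ and $\{C_{\nu_v}\leq v\}$.

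For Axiom~\ref{ax:mono}, let $x\geq y$. If $V(x)<v<V(y)$ for some $v$, then
\eqref{eq:T} gives $C_{\nu_v}(x)<v<C_{\nu_v}(y)$, contrary to monotonicity of
$C_{\nu_v}$. Hence $V(x)\geq V(y)$.

For Axiom~\ref{ax:between}, we verify \eqref{eq:B}. Let
$z=\lambda x+(1-\lambda)y$ with $x,y$ comonotonic and $\lambda\in(0,1)$. If $y$
is the unique worst or best act, \eqref{eq:B} holds because $z=y$ exactly when
$x=y$. Otherwise $v:=V(y)$ is the root of $y$, so
\[
    C_{\nu_v}(z)-v=\lambda\bigl(C_{\nu_v}(x)-v\bigr).
\]
Applying \eqref{eq:T} to $z$ and to $x$ gives \eqref{eq:B}.
\end{proof}

\section{Proofs of the remaining results}
\label{app:remaining}

\begin{proof}[Proof of Corollary~\ref{cor:continuity}]
Take a family satisfying (a) and (c). By Steps 5 and 6, the preference
represented by its root map satisfies the axioms. Steps 1--3 construct an
admissible family for that preference, and Step~4 shows that the two families
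coincide.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:boundary}]
Steps 1, 2, 3(a), and 3(b) do not use Axiom~\ref{ax:boundary}, which proves
existence and continuity. Any family of capacities satisfying \eqref{eq:T} also
satisfies \eqref{eq:price}, and \eqref{eq:price} determines $\nu_v(A)$ from
$V$.
\end{proof}

\end{document}
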